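\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Thin groups of automorphisms]{Rational surfaces with a thin group of automorphisms}
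\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct, in every characteristic and for every Picard number at least $11$, rational surfaces whose automorphism group is Zariski dense in the special orthogonal group of $K_X^\perp$ and has infinite index in the Weyl group. This answers a question of Cantat and Dolgachev in the negative. Over $\bbC$ there are unnodal examples, and examples of every large Picard number without any invariant curve. In the opposite direction, a large set of points in general position in the complex plane lies on a cubic as soon as any nine of its points form a Halphen set.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be the blow-up of $n$ points of the projective plane over an algebraically closed field $\bbK$. The image $\Aut(X)^*$ of its automorphism group in $\Or(\Pic(X))$ lies in the Weyl group $W_X$, a Coxeter group of type $T_{2,3,n-3}$ which fixes the canonical class. For $n\geq 10$ the space
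\[
V=K_X^\perp\otimes\bbR
\]
has signature $(1,n-1)$. The size of $\Aut(X)^*$ can then be measured by its index in $W_X$ or by its Zariski closure in $\Or(V)$. This paper compares the two.

\subsection{Cremona special surfaces}
The surface $X$ is {\bf Cremona special} if $n\geq 9$ and $\Aut(X)^*$ has finite index in $W_X$. It is {\bf unnodal} if it contains no $(-2)$-curve. The main theorem of Cantat and Dolgachev \cite{CD} states that a Cremona special surface is unnodal, and is a Halphen surface ($n=9$), a Coble surface ($n=10$), or a blow-up of points of a cuspidal cubic in positive characteristic. In particular $-K_X$ or $-2K_X$ is effective, and $n\leq 10$ over $\bbC$.

We call a subgroup of $W_X$ {\bf Zariski dense} if its Zariski closure contains $\SO(V)$, as is the case for subgroups of finite index. We call it {\bf thin} if it is Zariski dense and of infinite index. In \cite[Remark 1.1.b]{CD} it is asked whether the classification remains true when $\Aut(X)^*$ is only assumed to be Zariski dense, and it is observed that it does for $n=9$.

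\subsection{Thin groups of automorphisms}
The answer is negative for every $n\geq 10$, and each of the conclusions above can fail. An irreducible curve on $X$ is {\bf periodic} if its orbit under $\Aut(X)$ is finite.

\begin{mainthm}
Let $\bbK$ be an algebraically closed field and let $n\geq 10$. There is a rational surface $X$ over $\bbK$, of Picard number $n+1$, such that $\Aut(X)^*$ is thin. In each of the following cases, $X$ can be chosen so that it has no periodic curve and $-K_X$ is not pseudo-effective:
\begin{itemize}
\item $\operatorname{char}(\bbK)>0$ and $n\geq 10$;
\item $\bbK=\bbC$ and $n\geq 300$;
\item $\bbK=\bbC$ and $n=10$; here $X$ can moreover be chosen unnodal.
\end{itemize}
\end{mainthm}

\subsection{A weaker hypothesis that suffices}
For large $n$, finite index can nevertheless be replaced by a much weaker condition. Nine points form a {\bf Halphen set} if their blow-up $Y$ is a Halphen surface, that is, if $|-mK_Y|$ is a base point free pencil for some $m>0$. Any nine of the $n$ points determine a subgroup $W_Y\subset W_X$.

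\begin{thmB}
There is an integer $n_0$ with the following property. Let $\calP\subset\bbP^2(\bbC)$ be a set of $n\geq n_0$ points, no three on a line and no six on a conic, and let $X$ be its blow-up. The following are equivalent:
\begin{itemize}
\item[(i)] any nine points of $\calP$ form a Halphen set;
\item[(ii)] $\calP$ lies in the smooth locus of an irreducible cubic $C$, and the restriction map $K_X^\perp\to\Pic^0(C)$ has finite image.
\end{itemize}
They hold as soon as $\Aut(X)^*$ contains an element of infinite order of each of the $\binom n9$ subgroups $W_Y$.
\end{thmB}

Together with \cite[\S\S 4, 5.1 and 6]{CD}, this recovers the classification of Cremona special sets over $\bbC$ for $n\geq n_0$.

\begin{remark}
a.-- For $\bbK=\bbC$ and $11\leq n\leq 299$, our examples have an invariant anticanonical curve, and we do not know whether it can be avoided. The bound $300$ is not optimal, and we do not compute $n_0$.

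b.-- We use results from \cite{CD}, but neither its main theorem nor its \S 5.5. The proof given there that two Halphen indices equal $2$ appears to use only that the ten points lie on no cubic and contain two unnodal Halphen sets. Torsion points chosen as in \S\ref{par:charp} below have these properties with larger indices.
\end{remark}

\subsection{Earlier work and methods}
The description of automorphisms of nodal Enriques surfaces \cite{CoD85,Al} suggests a nodal counterexample with $n=10$, and our first examples are torsion sets in the sense of Harbourne \cite{Ha}. The main difficulty is to get rid of invariant curves in characteristic $0$.

Automorphisms of positive entropy without invariant curve were found by Bedford and Kim \cite{BK}. The closest work is that of Lesieutre \cite{Le}, who obtains such automorphisms from three Bertini involutions, with $n=12$. His group preserves a sublattice of type $E_6$, so it is not Zariski dense. We use his observation that over $\overline{\bbF}_p$ every automorphism has an iterate that fixes any given finite set.

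Sections \ref{sec:twists} and \ref{sec:first} contain a density criterion and the first examples. In Section \ref{sec:ten} we deform a Coble surface off the Coble locus. In Section \ref{sec:large} we lift de Jonqui\`eres involutions from characteristic $p$, after using the many automorphisms available there to make their deformation spaces transverse. Groups generated by such involutions, with a common fixed cubic, appear in \cite{Bl}, and deformations of rational surface automorphisms are studied in \cite{Gr}. Section \ref{sec:MM} deduces Theorem B from the relative Manin--Mumford theorem \cite{Ku,GH}.

\section{Halphen twists and Zariski density}\label{sec:twists}

In this section we recall the automorphisms of Halphen surfaces and give a criterion for Zariski density. We assume $n\geq 10$ throughout the paper. Two facts on Cremona special surfaces will be used: they are unnodal \cite[\S 4.2]{CD}, and any nine of the blown-up points form an unnodal Halphen set \cite[\S\S 4.3 and 5.1]{CD}.

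\subsection{Twists}
Let $S$ be a del Pezzo surface of degree $1$, let $o$ be the base point of $|-K_S|$, and put $\bbE_8=K_S^\perp$. Let $x$ be a smooth point of a curve $F\in|-K_S|$. Denote by $Y_x$ the blow-up of $S$ at $x$, and put
\[
f=-K_{Y_x},\qquad \delta=\calO_F(f)=\calO_F(o-x).
\]
The following facts are in \cite{Gi} and \cite[\S 2]{CD}. If $\delta$ has finite order $m$, then $Y_x$ is a Halphen surface of index $m$. For $a\in\bbE_8$, translation by the restriction of $a$ to the generic fiber extends to an automorphism $\tau_a$ of $Y_x$, called a {\bf twist}. On the smooth locus of an irreducible non-multiple fiber $C$, it is the translation by $a|_C$.

The twists form a group of rank $8-\rho$, where $\rho$ is the rank of the span of the $(-2)$-curves in $K_{Y_x}^\perp/\bbZ f\cong\bbE_8$. Put
\[
(f\wedge a)(v)=(f\cdot v)\,a-(a\cdot v)\,f .
\]
If $Y_x$ is unnodal, all fibers are irreducible, $\bbE_8$ is the Mordell--Weil group of the Jacobian fibration, and $\tau_a$ acts on $\Pic(Y_x)$ by $\exp(m\,f\wedge a)$. In general, a twist of infinite order has a power that acts by $\exp(f\wedge a')$ with $a'\in\bbE_8$, $a'\neq0$. A twist lifts to the blow-up of any finite set of its fixed points, and acts there by the same formula.

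\begin{lemma}\label{lem:rank}
Assume that $\delta$ has finite order.
\begin{itemize}
\item[(i)] If $\alpha|_F\notin\la\delta\ra$ for all roots $\alpha\in\bbE_8$, then $Y_x$ is unnodal.
\item[(ii)] If the image of $\bbE_8$ in $\Pic^0(F)/\la\delta\ra$ has more than $16$ elements, then $Y_x$ has a twist of infinite order.
\end{itemize}
\end{lemma}

\begin{proof}
A $(-2)$-curve has class $\alpha+kf$ with $\alpha$ a root of $\bbE_8$. It is disjoint from $F$, so $\alpha|_F\in\la\delta\ra$. This gives (i). Eight independent roots span a sublattice of discriminant at most $2^8$, hence of index at most $16$. This gives (ii).
\end{proof}

\subsection{A density criterion}

\begin{lemma}\label{lem:irr}
A subgroup $\Gamma\subset W_X$ that acts irreducibly on $V$ is Zariski dense.
\end{lemma}

\begin{proof}
The group $\Gamma$ is a discrete group of isometries of the hyperbolic space of $V$. It preserves no line and no plane, so it is non-elementary, and its limit set $\Lambda$ spans $V$. A subgroup $\Gamma'$ of finite index has the same limit set.

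Let $U\neq0$ be a $\Gamma'$-invariant subspace. Fixed points of loxodromic elements of $\Gamma'$ are dense in $\Lambda$, so $U$ is not orthogonal to the repelling fixed point of one of them. Then $U$ contains its attracting fixed point. Since $\Gamma'$ acts minimally on $\Lambda$, we get $U=V$.

Hence the identity component of the group of real points of the Zariski closure of $\Gamma$ acts irreducibly. By \cite{DO}, the only connected Lie subgroup of $\SO(1,n-1)$ that acts irreducibly is $\SO_0(1,n-1)$.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $X$ be the blow-up of $S$ at distinct points $p_9,\dots,p_n$, with exceptional classes $e_j$, and let $f_j=-K_S-e_j$. Let $A_9,\dots,A_n$ be non-zero subgroups of $\bbE_8$ whose sum has rank $8$. Then the isometries $\exp(f_j\wedge a)$, $a\in A_j$, generate a Zariski dense group.
\end{lemma}

\begin{proof}
The space $V$ is spanned by $\bbE_8$ and the $f_j$, and $f_i\cdot f_j=1$ for $i\neq j$. An invariant subspace $U$ is stable under each $f_j\wedge a$, $a\in A_j$, and
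\[
(f_j\wedge a)^2(v)=-(f_j\cdot v)\,a^2\,f_j .
\]
If $U$ is not orthogonal to $f_9$, it therefore contains $f_9$, then all $f_j$, then all $A_j$. Thus $U=V$. If $U$ is orthogonal to $f_9$, then $U^\perp$ contains $f_9$, and $U^\perp=V$ for the same reason. Now apply Lemma \ref{lem:irr}.
\end{proof}

\subsection{Periodic curves}

\begin{lemma}\label{lem:curve}
Assume that $\Aut(X)^*$ is Zariski dense. If $X$ has a periodic curve, or if $-K_X$ is pseudo-effective, then either $|-K_X|$ contains an irreducible curve, or $n=10$ and $|-2K_X|$ contains one.
\end{lemma}

\begin{proof}
If $-K_X$ is pseudo-effective, the negative part of its Zariski decomposition is invariant, and is non-zero because $K_X^2<0$. So in both cases there is a periodic curve $D$. Its class is fixed by a Zariski dense group, hence equals $-mK_X$ with $m\geq1$. Its arithmetic genus is $1+\frac12m(m-1)(9-n)$, and this number is non-negative.
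\end{proof}

\section{Torsion sets and finite fields}\label{sec:first}

Here we prove the first assertion of the Main Theorem, and then its refinement in positive characteristic.

\subsection{Points on a smooth cubic}\label{par:cubic}
Let $C$ be a smooth cubic with a flex as origin. Let $\ell\neq\operatorname{char}(\bbK)$ be a large prime, and take points $p_1,\dots,p_{n-1}$ in $C[\ell]\cong\bbF_\ell^2$. Each root $\alpha\in\bbE_8$ restricts on $C$ to a non-zero linear form in $p_1,\dots,p_8$. For $j\geq 9$, the form $\delta_j=-(p_1+\dots+p_8+p_j)$ involves $p_j$. Hence
\[
\det(\alpha|_C,\delta_j),\qquad \det(p_i,p_j)\ \ (i\neq j),\qquad \det(p_1-p_2,\,p_2-p_3)
\]
are non-zero quadratic polynomials in the coordinates of the points. Their number does not depend on $\ell$, so we can choose the points so that none of them vanishes.

No root is trivial on $C$, so the blow-up $S$ of $p_1,\dots,p_8$ is a del Pezzo surface. By Lemma \ref{lem:rank}(i), $Y_{p_j}$ is an unnodal Halphen surface for $9\leq j<n$. In particular $p_j$ lies on no $(-1)$-curve of $S$. Fix a $(-1)$-curve $L\subset S$ and let $p_n=L\cap C$. The lattice $\bbE_8$ maps onto $C[\ell]$, so $Y_{p_n}$ has a twist of infinite order by Lemma \ref{lem:rank}(ii).

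Every twist of $Y_{p_j}$ preserves $C$, and some power $\tau$ acts on $C$ by a translation. The translation is given by the restriction of $\tau(e_1)-e_1\in K_{Y_{p_j}}^\perp$, which is $\ell$-torsion. Thus $\tau^\ell$ fixes $C$ pointwise, and lifts to the blow-up $X$ of $S$ at $p_9,\dots,p_n$. By Lemma \ref{lem:dense}, $\Aut(X)^*$ is Zariski dense. The strict transform of $L$ is a $(-2)$-curve, so $\Aut(X)^*$ is thin.

\begin{remark}
The Zariski closure can be all of $\Or(V)$. The same argument applies to $18$ points $\pm p_1,\dots,\pm p_9$ of $C[\ell]$, where the conic through three pairs is a $(-2)$-curve. The involution $-1$ of $C$ then extends to an automorphism of $X$ of determinant $-1$.
\end{remark}

\subsection{Positive characteristic}\label{par:charp}
Construct $S$, $C$, $L$ and $p_n$ as above over $\overline{\bbF}_p$. For each root $\alpha$, the section $\ell\alpha$ of the elliptic surface $Y_o$ is non-zero, so $\ell\alpha|_F\neq0$ for all but finitely many $F\in|-K_S|$. Choose distinct smooth members $F_9,\dots,F_{n-1}$, different from $C$, which satisfy this for all roots. Replace $p_j$, for $9\leq j<n$, by a point of order $\ell$ on $(F_j,o)$. By Lemma \ref{lem:rank}(i), $Y_{p_j}$ is an unnodal Halphen surface of index $\ell$.

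Each twist is defined over a finite field, so it has a power that fixes the other points and lifts to $X$. As before $\Aut(X)^*$ is thin. The points $p_9$ and $p_n$ lie on no common member of $|-K_S|$, so $|-K_X|=\emptyset$. Since $\ell>2$, the only member of $|-2K_{Y_{p_9}}|$ is $2F_9$, so $|-2K_X|=\emptyset$ too. These properties persist over any $\bbK\supset\overline{\bbF}_p$, and Lemma \ref{lem:curve} gives the first case of the Main Theorem.

\section{Unnodal sets of ten points}\label{sec:ten}

In this section $\bbK=\bbC$. Coble surfaces form a hypersurface in the family of surfaces with two Halphen pencils of index $2$. We leave this hypersurface while keeping eight twists.

\subsection{Two pencils of index $2$}
Let $M$ be the space of triples of binary forms $(a_2,a_4,b_4)$, of the indicated degrees, such that $a_4(0,1)a_4(1,0)\neq0$ and the surface
\[
S:\quad v^2=u^3+a_2(s,t)u^2+a_4(s,t)u+st\,b_4(s,t)
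\]
in $\bbP(1,1,2,3)$ is smooth. The points $p_9=(0:1:0:0)$ and $p_{10}=(1:0:0:0)$ are smooth points of order $2$ on the curves $s=0$ and $t=0$. Let $X$ be the blow-up of $S$ at both, and put $Y_j=Y_{p_j}$. Then $|-K_X|=\emptyset$.

The space $H^0(-2K_S)$ is spanned by $s^2,st,t^2,u$. Using local coordinates $(s,v)$ at $p_9$ and $(t,v)$ at $p_{10}$, one finds that the Halphen pencils of $Y_9$ and $Y_{10}$ are
\[
\la s^2,\ u-w_9st\ra,\qquad \la t^2,\ u-w_{10}st\ra,
\]
where $w_9=-b_4(0,1)/a_4(0,1)$ and $w_{10}=-b_4(1,0)/a_4(1,0)$. Thus $|-2K_X|$ is non-empty exactly on the irreducible hypersurface
\[
M_0=\{w_9=w_{10}\}.
\]
Let $C_j\subset Y_j$ be the fiber $u=w_jst$. It passes through the other point, and is singular there exactly over $M_0$. When $C_j$ is irreducible, denote by
\[
\theta_j\colon \bbE_8\cong K_{Y_j}^\perp/\bbZ f_j\to\Pic^0(C_j)
\]
the restriction map.

The blow-up of an unnodal Halphen surface of index $2$ at the singular point of a non-multiple fiber always occurs in $M_0$. To see this, contract a $(-1)$-curve that misses the point. This gives a del Pezzo surface $S$ with an irreducible member of $|-2K_S|$ that has two singular points. Choose coordinates in which this curve is $u=0$, $v^2=a_6(s,t)$. Its singular points lie over two multiple roots of $a_6$, which we place at $s=0$ and $t=0$. Smoothness of $S$ forces $a_4\neq0$ there.

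In particular $M_0$ contains the unnodal Coble surfaces. They form a non-empty open subset (\cite{Co}, \cite[\S 3.2]{CD}), and no root of $K_X^\perp$ is effective on them \cite[\S 3.3]{CD}.

\begin{lemma}\label{lem:theta}
Near a general point of $M_0$, the curve $C_j$ is nodal, and $\theta_j$ defines a submersion from $M_0$ to $\operatorname{Hom}(\bbE_8,\bbC^*)$.
\end{lemma}

\begin{proof}
By symmetry we may take $j=9$. Choose eight points of a nodal cubic whose parameters in $\bbC^*$ are algebraically independent over $\bbQ$. Blow them up, together with the ninth base point of the pencil of cubics through them. The resulting elliptic surface $J$ is unnodal by Lemma \ref{lem:rank}(i).

Let $Y$ be a Halphen surface of index $2$ with Jacobian $J$, whose double fiber corresponds to a smooth fiber of $J$ (see \cite[\S 2.3]{CD}, \cite[Ch.~V]{CoD89}). Blow up the node of the fiber of $Y$ that corresponds to our cubic. At the resulting point of $M_0$, the map $\theta_9$ is the specialization map of the Mordell--Weil group of $J$. So its eight coordinates are algebraically independent over $\bbQ$.

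Now $\theta_9$ is a morphism defined over $\overline\bbQ$ on a finite \'etale cover of an open subset of $M_0$. It is therefore dominant on some component. Its rank is the same on all sheets of the cover, which proves the lemma.
\end{proof}

\subsection{Leaving the Coble locus}
Fix seven independent vectors $c_1,\dots,c_7\in\bbE_8$. At a general point of $M_0$, the forms $d\log\theta_9(c_i)$ span a space of dimension $7$, while the forms $d\log\theta_{10}(c)$, $c\in\bbE_8$, span a space of dimension $8$. So there is $c_8\in\bbE_8$, independent of $c_1,\dots,c_7$, for which
\[
\Theta=\bigl(\theta_9(c_1),\dots,\theta_9(c_7),\theta_{10}(c_8)\bigr)
\]
is a dominant map from a finite cover of $M_0$ to $(\bbC^*)^8$. Torsion points are Zariski dense in the torus. Hence there is a smooth point $z_0\in M_0$ such that
\begin{itemize}
\item $X_{z_0}$ is an unnodal Coble surface, and $\theta_9(\alpha)\neq1$ for every root $\alpha$;
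\item $\Theta$ is a submersion at $z_0$, and $\Theta(z_0)$ has finite order $N$.
\end{itemize}

Near $z_0$ in $M$, the surfaces $Y_j$ are unnodal and the groups $\Pic^0(C_j)$ form smooth families of dimension $1$. Consider the locus where the eight classes
\[
\theta_9(Nc_1),\ \dots,\ \theta_9(Nc_7),\ \theta_{10}(Nc_8)
\]
are trivial. Near $z_0$ it is a connected manifold $Z$ transverse to $M_0$, so $Z\not\subset M_0$.

Let $z\in Z\setminus M_0$. The twists $\tau_{Nc_1},\dots,\tau_{Nc_7}$ of $Y_9$ fix $C_9$ pointwise, and the twist $\tau_{Nc_8}$ of $Y_{10}$ fixes $C_{10}$ pointwise. So they lift to $X_z$, and $\Aut(X_z)^*$ is Zariski dense by Lemma \ref{lem:dense}. By Lemma \ref{lem:curve}, $X_z$ has no periodic curve and $-K_{X_z}$ is not pseudo-effective. Each root is effective on a closed analytic subset of $Z$ that misses $z_0$. Thus $X_z$ is unnodal for very general $z$.

The next lemma completes the case $n=10$ of the Main Theorem.

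\begin{lemma}
For very general $z\in Z$, the surface $X=X_z$ is not Cremona special.
\end{lemma}

\begin{proof}
Let $e_1$ be the class of a $(-1)$-curve of $S$, let $Y'$ be its contraction in $X$, and put $f'=-K_X+e_1$. Near $z_0$ the surface $Y'$ has a unique anticanonical curve, which is irreducible. Let $\delta'$ be its normal bundle.

Suppose that $X$ is Cremona special. Then $Y'$ is an unnodal Halphen surface, so $\delta'$ is torsion at $z$. As $z$ is very general, $\delta'$ is a torsion section over $Z$. Its order is constant, and equals $2$ at $z_0$.

Let $C'\subset X$ be the strict transform of the fiber of $Y'$ through the contracted point. It is irreducible. Since $|-K_X|$ and $|-2K_X|$ are empty, its class is $2f'-e_1=f'-K_X$. Likewise, the strict transforms of $C_9$ and $C_{10}$ have classes $f_9-K_X$ and $f_{10}-K_X$. Any two of these three distinct irreducible curves have intersection number $1+K_X^2=0$, so they are disjoint. Hence the root $f'-f_{10}=e_1-e_9$ of $K_{Y_9}^\perp$ is trivial on $C_9$. For $z$ near $z_0$ this contradicts the choice of $z_0$.
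\end{proof}

\section{Complex surfaces with large Picard number}\label{sec:large}

We now treat the case $\bbK=\bbC$, $n\geq300$. We first build surfaces with an action of $G=(\bbZ/2\bbZ)^2$. Then we reduce modulo $p$, and lift $G$ back together with a suitable conjugate of one of its elements.

Define integers $d$, $c$ and $d'$ by
\[
4d-n\in\{-1,0,1,2\},\qquad c\in\{2,3\},\qquad 2d+2d'-c=n-1 .
\]
Then $d'\geq d\geq75$. Let $Q=\bbP^1\times\bbP^1$, with coordinates $(t,y)$. We call the lines $t=\mathrm{const}$ vertical. The characteristic is $0$ until \S\ref{par:red}.

\subsection{Two isotrivial pencils}\label{par:pencils}
The elliptic surface $v^2=u^3+\lambda^6+1$ has irreducible fibers. It is the surface $Y_o$ attached to a del Pezzo surface $S$ of degree $1$. Writing $S$ as a blow-up of $Q$, we view $Y_o$ as the blow-up of a set $\Sigma_1\subset Q$ of eight points, no two on a ruling. Let $\pi_1\colon Q\dashrightarrow\bbP^1$ be its pencil.

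Over the curve $\mu^6=\lambda^6+1$, the smooth part of the fibration becomes constant, with fiber $E\colon v^2=u^3+1$. Fix a non-zero section $a$. It becomes a $\boldsymbol\mu_6$-equivariant map from this curve to $E$, which is therefore non-constant. Let $dz$ be an invariant form on $E$, with dual vector field $\partial_z$. The tensor $\partial_z\otimes a^*dz$ descends to a non-zero nilpotent rational endomorphism $\nu_1$ of the tangent bundle of $Q$, whose kernel is tangent to the pencil. The twist $\tau_{Na}$ is $z\mapsto z+Na$, so
\begin{equation}\label{eq:diff}
d\tau_{Na}=1+N\nu_1
\end{equation}
at each of its fixed points that lies on a smooth fiber and outside the exceptional curves.

Let $\Sigma_2$, $\pi_2$, $\nu_2$ be the images of $\Sigma_1$, $\pi_1$, $\nu_1$ under a general $g\in\PGL_2\times\PGL_2$, and put $\Sigma=\Sigma_1\cup\Sigma_2$. No two of these $16$ points are on a ruling. Each point of one set lies on a smooth member of the other pencil, and no curve of bidegree $(2,2)$ contains $\Sigma$.

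The rational function
\[
\kappa=\operatorname{tr}(\nu_1\nu_2)
\]
is non-constant. It suffices to check this for one $g$. Take $g$ tangent to the identity at a general point $x$, with $g(\Sigma_1)\neq\Sigma_1$. Then $\kappa(x)=0$, but $\kappa\not\equiv0$ because the two pencils differ.

\subsection{Commuting de Jonqui\`eres involutions}
A form $P=P_0y^2+2P_1y+P_2$ of bidegree $(d,2)$ defines a birational involution
\[
\sigma\colon (t,y)\mapsto\Bigl(t,\ -\frac{P_1y+P_2}{P_0y+P_1}\Bigr)
\]
with fixed curve $H=\{P=0\}$. Two forms are {\bf apolar} if
\[
\la P,P'\ra=P_0P_2'+P_2P_0'-2P_1P_1'
\]
vanishes. Their involutions then commute, because the corresponding traceless matrices anticommute.

Take $P$ general among the forms that vanish on $\Sigma$. Its restrictions to the $16$ vertical lines through $\Sigma$, and to the first order neighborhoods of any two further vertical lines, can be prescribed independently. So $H$ is smooth, of genus $d-1$, and transverse to the $16$ lines.

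Let $R$ be the set of the $2d$ ramification points of $t|_H$. Consider the triples $(P,x,x')$ with $x\neq x'$ two ramification points off the $16$ lines. They form an open subset of a vector bundle over an open subset of $Q\times Q$, of the same dimension as the space of forms $P$. Hence any two distinct points of $R$ form a general pair of points of $Q$.

A form apolar to $P$ vanishes on $R$. Put $L_k=\calO_H(k,2)(-R)$, a line bundle of degree $2k$. Restriction to $H$ embeds the kernel of
\[
\la P,\cdot\ra\colon\calO_{\bbP^1}(k)^3\to\calO_{\bbP^1}(k+d)
\]
into $t_*L_k$. Both sheaves have rank $2$ and Euler characteristic $2k-d+2$, so they coincide. Thus $H^0(L_k)$ is the space of forms of bidegree $(k,2)$ apolar to $P$.

\begin{lemma}\label{lem:van}
$H^1(H,L_k(-Z))=0$ for all $k\geq d$ and all effective divisors $Z$ of degree at most $29$.
\end{lemma}

\begin{proof}
We may assume $k=d$ and $\deg Z=29$. If $H^1\neq0$, then $K_H-L_d+Z$ is equivalent to an effective divisor $Z'$ of degree $25$. Let $Z''$ be its hyperelliptic conjugate. Since $K_H=\calO_H(d-2,0)$ and $Z'+Z''\sim\calO_H(25,0)$, we get $L_{27}\sim Z+Z''$.

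So $P$ is apolar to a form of bidegree $(k,2)$ with coprime coefficients, for some $k\leq27$. Such forms depend on $3k+2$ parameters, and each imposes $d+k+1$ independent conditions on $P$. Thus $P$ lies in a set of codimension at least $d-55>16$ in the space of all forms. A general form through $\Sigma$ does not.
\end{proof}

Choose $R_0\subset R$ with $c$ elements. By Lemma \ref{lem:van}, the bundle $L_{d'}(-R_0-\Sigma)$ is very ample. Let $D$ be a general member of its linear system. Then $D$ is reduced and avoids any given finite set. Any given non-constant function on $H$ is injective on $D$, because the pairs of points with equal values form a set of dimension at most $1$, and each pair imposes two conditions.

Put $R'=R_0\cup\Sigma\cup D$. Let $P'$ be the form of bidegree $(d',2)$, apolar to $P$, that cuts out $R+R'$ on $H$, and let $\sigma'$ be its involution. Up to a constant, the resultant of $P$ and $P'$ with respect to $y$ is $\la P,P\ra\la P',P'\ra$. So the discriminant $\la P',P'\ra$ has simple roots, at $t(R')$, and $R'$ is the ramification set of $\{P'=0\}$.

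Let $X$ be the blow-up of $Q$ at $\calP=R\cup R'$. This set has $n-1$ points, on distinct vertical lines, so $X$ has Picard number $n+1$. Near a vertical line through a point of $R$, the involution $\sigma$ is conjugate to $y\mapsto t/y$. It becomes regular after the blow-up, and exchanges the two components of the fiber. Elsewhere $\sigma$ is regular, and it fixes the points of $R'\setminus R$. The same holds for $\sigma'$, with $R$ and $R'$ exchanged. Therefore
\[
G=\la\sigma,\sigma'\ra\cong(\bbZ/2\bbZ)^2
\]
acts on $X$.

Let $B$ be an irreducible variety over $\overline\bbQ$ that parametrizes general choices of $g$, $P$, $R_0$, $D$, together with an ordering of $\calP$. By the genericity statements above, we may assume:
\begin{itemize}
\item[(B1)] each $x\in\calP\setminus\Sigma_i$ lies on a smooth member of $\pi_i$, for $i=1,2$;
\item[(B2)] for each $x\in\calP\setminus\Sigma_1$, the function $\pi_1(x)$ is non-constant on $B$;
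\item[(B3)] the values $\kappa(x)$, $x\in\calP\setminus\Sigma$, are finite, non-zero and distinct.
\end{itemize}

\subsection{The action on the Picard group}

\begin{lemma}\label{lem:cyclic}
For $\rho$ in a dense Zariski open subset of the conjugacy class of $\sigma$ in $\Or(V\otimes\bbC)$, the group $\la G,\rho\ra$ acts irreducibly on $V\otimes\bbC$.
\end{lemma}

\begin{proof}
For $x\in\calP$, let $v_x$ be the difference of the two components of the vertical fiber through $x$. These $n-1$ vectors are orthogonal, and their complement in $V$ is spanned by a $G$-invariant vector $h$. The involution $\sigma$ changes the sign of $v_x$ for $x\in R$ and fixes the other $v_x$. The same holds for $\sigma'$ and $R'$. So $h$ spans the space of $G$-invariant vectors, and a $G$-stable subspace either contains $h$ or is orthogonal to it. It is thus enough that $h$ be a cyclic vector. This is an open condition on the conjugacy class, which is irreducible.

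Let $V_\pm$ be the eigenspaces of $\sigma$, of dimensions $n-2d$ and $2d$. Under $\sigma'$, the space $V_-$ splits into eigenspaces $V'$ and $V''$ of dimensions $2d-c$ and $c$. By the choice of $d$ and $c$,
\[
\dim V_-\geq\dim V_+-1,\qquad \dim V',\ \dim V''\leq\dim V_+ .
\]
Let $A\colon V_+\to V_-$ be the off-diagonal block of $\rho$. The opposite block is its adjoint $A^*$. The map $\rho\mapsto A$ is \'etale at $\sigma$, so we may take $A$ general. By the first inequality, $A^*A$ has distinct eigenvalues and $h$ is a cyclic vector for it. By the second, $A(V_+)$ projects onto $V'$ and onto $V''$. An invariant subspace that contains $h$ therefore contains $V_+$, $V'$ and $V''$.
\end{proof}

\subsection{The action on first order deformations}
We have
\[
T:=H^1(X,T_X)=\widetilde T/(\mathfrak{sl}_2\oplus\mathfrak{sl}_2),\qquad
\widetilde T=\bigoplus_{x\in\calP}T_xQ .
\]
The subspace $U=\bigoplus_{x\in\calP\setminus\Sigma}T_xQ$ injects into $T$. Let $T^G\subset T^\sigma$ be the spaces of invariants. Denote by $\widetilde T^G$, $\widetilde T^\sigma$ their pre-images in $\widetilde T$, and by $U^G$, $U^\sigma$ their intersections with $U$. We use the coordinates $dt_x$, $dy_x$ on $\widetilde T$.

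\begin{lemma}\label{lem:coord}
\begin{itemize}
\item[(i)] The forms $dt_x$, $x\in\calP$, are independent on $\widetilde T^G$.
\item[(ii)] For any $Z\subset\calP$ with at most $29$ elements, the forms $dt_x$, $x\in\calP$, and $dy_x$, $x\in Z$, are independent on $\widetilde T^\sigma$.
\item[(iii)] $\dim T^G+\dim T^\sigma-\dim T\geq d-1$.
\end{itemize}
\end{lemma}

\begin{proof}
The conic bundle $t$ deforms with $X$. The forms $dt_x$, modulo $\mathfrak{sl}_2$, record the variation of its critical values. Since $G$ preserves each fiber, it acts trivially on this quotient of $T$. Averaging over $G$ gives (i).

Let $\dot P$ be a form of bidegree $(d,2)$ apolar to $P$. Then $P+\varepsilon\dot P$ has the same discriminant as $P$ modulo $\varepsilon^2$. It defines a $\sigma$-equivariant deformation of $X$, in which each point of $\calP$ stays on its vertical line and on the fixed curve. The velocity of the point is the value of the vertical vector field $-(\dot P/\partial_yP)\,\partial_y$ along $H$.

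This is also true at points of $R$. Indeed, locally $P=y^2-t$ and $\dot P=\beta y+\beta'(y^2+t)$, and both quantities equal $-\beta/2$. The vector field is the image of $\dot P$ under the isomorphism $L_d\cong\calO_H(0,2)$. By Lemma \ref{lem:van}, its values on $Z$ are arbitrary. With (i), this gives (ii).

Finally, $H^0(L_d)$ has dimension $d+2$, and it injects into $\widetilde T^\sigma$ since $n-1>2d$. So $\dim T^\sigma\geq n+d-5$. Also $\dim T^G\geq n-4$ and $\dim T=2n-8$. This gives (iii).
\end{proof}

Let $\nu_1$ and $\nu_2$ act diagonally on $U$.

\begin{proposition}\label{pro:word}
We have $T^\sigma+U=T$, and there is a word $w$ in $1+\nu_1$ and $1+\nu_2$ such that $U^G+w(U^\sigma)=U$.
\end{proposition}

\begin{proof}
The first equality follows from Lemma \ref{lem:coord}(ii) with $Z=\Sigma$.

We have $[[\nu_1,\nu_2],\nu_1]=2\kappa\nu_1$. Iterating, the Lie algebra generated by $\nu_1$ and $\nu_2$ contains $\kappa^k\nu_1$ and $\kappa^k\nu_2$ for all $k\geq0$. By (B3), it is $\bigoplus\mathfrak{sl}(T_xQ)$. So the words $w$ are Zariski dense in $\prod\SL(T_xQ)$, and it suffices to find one element $u=(u_x)$ of this product with $U^G+u(U^\sigma)=U$.

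The space $U^G$ is cut out in $\widetilde T^G$ by the forms $dt_x$ and $dy_x$, $x\in\Sigma$. Three of the sixteen conditions $dy_x=0$ can be met using the vertical $\mathfrak{sl}_2$. By Lemma \ref{lem:coord}(i), there is thus a partition $\calP\setminus\Sigma=J\sqcup J'$, with $|J'|=13$, such that the $dt_x$, $x\in J$, are independent on $U^G$. Choose a subspace $A\subset U^G$ on which they are coordinates. By Lemma \ref{lem:coord}(ii) with $Z=\Sigma\cup J'$, there is a subspace $A'\subset U^\sigma$ on which the $dt_x$, $x\in J\cup J'$, and the $dy_x$, $x\in J'$, are coordinates.

Let $\omega$ and $\omega'$ generate the top exterior powers of $A$ and $A'$. The dimensions of $A$ and $A'$ add up to $\dim U$, and we must show that $\omega\wedge u(\omega')$ is not identically zero. The exterior algebra of $U$ is multigraded by the points $x$. The component of $\omega$ of degree $1$ on $J$ and $0$ on $J'$ is a non-zero tensor $\xi\in\bigotimes_{x\in J}T_xQ$. The component of $\omega'$ of degree $1$ on $J$ and $2$ on $J'$ gives a non-zero tensor $\xi'$ in the same space.

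Take the part of $\omega\wedge u(\omega')$ that is odd under each substitution $u_x\mapsto-u_x$, $x\in J$. Since $\omega$ has total degree $|J|$, only these two components contribute. Up to a non-zero constant, this part is the pairing of $\xi$ with $(\bigotimes_J u_x)\xi'$ for the product of the area forms. It does not vanish identically, because $\bigotimes_JT_xQ$ is an irreducible representation of $\prod_J\SL(T_xQ)$.
\end{proof}

\subsection{Reduction modulo $p$}\label{par:red}
Fix a word $w$ that works at the generic point of $B$. Shrink $B$ and spread everything out over a localization of a ring of algebraic integers. We may assume that (B1), the conditions on $\Sigma$ in \S\ref{par:pencils}, Lemma \ref{lem:coord}(iii) and Proposition \ref{pro:word} hold at every point. Choose a large prime $p\equiv2\pmod3$ such that (B2) holds in the fiber over $k=\overline{\bbF}_p$. The curve $E$ is supersingular over $k$, so all points of $E(k)$ have order prime to $p$.

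\begin{lemma}\label{lem:X0}
For some point of $B(k)$, the corresponding surface $X_0$ has a finitely generated group of automorphisms whose image in $W_{X_0}$ is Zariski dense.
\end{lemma}

\begin{proof}
The surface $X_0$ is the blow-up of $S$ at $o$ and at the points $x\in\calP\setminus\Sigma_1$. The surface $Y_o$ is unnodal, and every twist has a power that lifts to $X_0$. By Lemma \ref{lem:dense}, it suffices that each $Y_x$ have a twist of infinite order.

Let $F_x\cong E$ be the fiber of $\pi_1$ through $x$. The image of $\bbE_8$ in $F_x$ is stable under the automorphism of order $3$. Since $17\equiv2\pmod 3$, this automorphism acts irreducibly on $F_x[17]$. So if the order of $a|_{F_x}$ is divisible by $17$, the image contains $F_x[17]$. Its quotient by any cyclic group then has at least $17$ elements, and Lemma \ref{lem:rank}(ii) applies.

By (B2), there is an irreducible curve in $B_k$ on which all the functions $\pi_1(x)$ are non-constant. On a finite cover $C$ of it, the classes $a|_{F_x}$ define non-constant maps $\varphi_x\colon C\to E$. If $17^i$ divides $|E(\bbF_q)|$, there are at most
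\[
17^{-i}\,|E(\bbF_q)|\,\sum_x\deg\varphi_x
\]
points of $C(\bbF_q)$ at which some $\varphi_x$ has order prime to $17$. Take $i$ large, and then $q$ large. By the Weil bounds, this number is less than $|C(\bbF_q)|$.
\end{proof}

From now on $T$ and $U$ refer to $X_0$. For each of the two pencils, consider the orders of the section $a$ on the fibers through the points of $\calP\setminus\Sigma_i$. They are prime to $p$, so they have a common multiple $N\equiv1\pmod p$. The two twists $\tau_{Na}$ lift to $X_0$. By \eqref{eq:diff}, they preserve $U\subset T$ and act on it by $1+\nu_1$ and $1+\nu_2$.

Let $\gamma_1\in\Aut(X_0)$ be the word $w$ in these two automorphisms. By Proposition \ref{pro:word}, the space $T^G+\gamma_1(T^\sigma)$ contains $U$ and maps onto $T/U$. So it equals $T$.

A finitely generated subgroup of $\operatorname{GL}(T)$ is finite, since $k=\overline{\bbF}_p$. By Lemma \ref{lem:X0}, the automorphisms $\gamma_0$ that act trivially on $T$ therefore have Zariski dense image in $W_{X_0}$. The involutions
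\[
\rho=(\gamma_0\gamma_1)\,\sigma\,(\gamma_0\gamma_1)^{-1}
\]
are then Zariski dense in the conjugacy class of $\sigma$ in $\Or(V\otimes\bbC)$. By Lemmas \ref{lem:cyclic} and \ref{lem:irr}, we can choose one such that
\begin{equation}\label{eq:good}
T^G+T^\rho=T\qquad\text{and}\qquad \la G,\rho\ra^*\ \text{is Zariski dense}.
\end{equation}

\subsection{Lifting to characteristic $0$}
Let $\mathfrak O$ be the ring of Witt vectors of $k$. The universal deformation of $X_0$ over $\mathfrak O$ is obtained by fixing three points of $\Sigma$ and moving the other points of $\calP$. Its base is formally smooth, with tangent space $T$. As $H^0(X_0,T_{X_0})=0$, the group $\Aut(X_0)$ acts on this base, and each automorphism deforms over its fixed locus.

Since $p$ is odd, the actions of $G$ and of $\la\rho\ra$ can each be linearized. Their fixed loci are thus formally smooth over $\mathfrak O$, with tangent spaces $T^G$ and $T^\rho$. By \eqref{eq:good}, the intersection of these loci is formally smooth over $\mathfrak O$. By Lemma \ref{lem:coord}(iii), its relative dimension is at least $d-1\geq74$. Some of the coordinates $t_x$, $y_x$ of the moving points form a coordinate system on it. Give them values in $\mathfrak O$ that are algebraically independent over $\bbQ$.

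We obtain a surface $X$ in characteristic $0$, on which $G$ and $\rho$ act by Grothendieck's existence theorem. These data are defined over a finitely generated field, which we embed in $\bbC$. We keep the notation $\Sigma\subset\calP$ for the lifted points. The action on the Picard group is unchanged, so $\Aut(X)^*$ is Zariski dense. By semicontinuity, no curve of bidegree $(2,2)$ contains $\Sigma$, so $|-K_X|=\emptyset$. By Lemma \ref{lem:curve}, $X$ has no periodic curve and $-K_X$ is not pseudo-effective.

Suppose that $X$ is Cremona special. Then, for $i=1,2$, the blow-up of $\Sigma_i$ is an unnodal Halphen surface, with a twist of infinite order that fixes $\calP\setminus\Sigma_i$. The fixed points of this twist lie in finitely many fibers. These fibers are irreducible, and are defined over the algebraic closure $k_\Sigma$ of the field generated by the coordinates of $\Sigma$.

The two pencils have no common component. Indeed, such a curve would be irreducible of bidegree $(2m,2m)$, with multiplicity $m$ along $\Sigma$. Its strict transform would have genus $1-4m(m-1)$, which forces $m=1$, and this is excluded. So every point of $\calP$ is defined over $k_\Sigma$. But $k_\Sigma$ has transcendence degree at most $26<74$, a contradiction. Hence $\Aut(X)^*$ is thin, and the Main Theorem is proved.

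\section{Sets in which any nine points form a Halphen set}\label{sec:MM}

In this section we prove Theorem B. Call a finite subset of $\bbP^2(\bbC)$ {\bf admissible} if any nine of its points form a Halphen set. If nine points $p_i$ of such a set lie on a smooth cubic $F$, the class $\delta=\calO_F(3)(-\sum p_i)$ is torsion. We use the following result of Gao and Habegger \cite[Theorem 1.1]{GH}. The case we need, that of products of elliptic curves, is due to K\"uhne \cite{Ku}.

\begin{theorem}[Relative Manin--Mumford]\label{thm:RMM}
Let $\mathcal A\to B$ be an abelian scheme of relative dimension $g$ over a smooth irreducible quasi-projective complex variety. Let $s$ be a section whose multiples are Zariski dense in $\mathcal A$. If $\dim B<g$, the points at which $s$ is torsion are not Zariski dense in $B$.
\end{theorem}

\subsection{Cubics through points of a curve}
Let $\Gamma$ be the plane, or an irreducible plane curve of degree at least $3$. If $\Gamma$ is a cubic, fix a point $q\notin\Gamma$, let $\Lambda$ be the system of cubics through $q$, and put $r=8$. Otherwise let $\Lambda$ be the system of all cubics, and put $r=9$.

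No member of $\Lambda$ contains $\Gamma$, so a general $x\in\Gamma^r$ lies on a unique member $F_x$. The map $x\mapsto F_x$ is dominant: this is clear for the plane, and for a curve the map has finite fibers. Thus $F_x$ is smooth and $j(F_x)$ is non-constant. Being symmetric, $j(F_x)$ depends on each of the $r$ points. Let $\delta_x\in\Pic^0(F_x)$ be the class attached to the nine points, where $q$ is included if $r=8$.

\begin{lemma}\label{lem:nontors}
The section $x\mapsto\delta_x$ is not torsion.
\end{lemma}

\begin{proof}
This is clear for the plane. Let $\Gamma$ be a curve, and suppose that $m\delta_x=0$ identically. A general $F\in\Lambda$ meets $\Gamma$ transversally in at least $r+1$ points. By the uniform position theorem, their monodromy is the full symmetric group. Comparing two $r$-tuples that differ in one point, we find that the difference of any two points of $F\cap\Gamma$ is $m$-torsion on $F$. Now let $F$ tend to a smooth member of $\Lambda$ tangent to $\Gamma$. Two of the points collide, whereas a non-zero $m$-torsion class cannot tend to $0$.
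\end{proof}

\subsection{A uniform bound}
The passage to fibered powers below is a standard way to obtain uniformity; compare the proof of uniform Manin--Mumford in \cite{GH}.

\begin{lemma}\label{lem:unif}
For every $d\geq3$ there is an integer $D(d)$ with the following property. Let $\calP$ be admissible, and let $\Gamma$ be the plane or an irreducible curve of degree between $3$ and $d$. Unless $\Gamma$ is a cubic that contains $\calP$, the set $\calP\cap\Gamma$ lies on a curve of degree at most $D(d)$ that does not contain $\Gamma$.
\end{lemma}

\begin{proof}
If $\Gamma$ is a cubic, take $q$ in $\calP\setminus\Gamma$. The possible $\Gamma$, or pairs $(\Gamma,q)$, are parametrized by finitely many varieties. By Noetherian induction, it suffices to find a bound over a dense open subset of each irreducible subvariety $M$ of these parameter spaces. Choose $k$ with
\[
\binom kr>\dim M+2k .
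\]
After shrinking, $M$ is affine and the $k$-th fibered power $\mathcal G$ of the family $\Gamma$ over $M$ is irreducible.

On a dense smooth open subset $B\subset\mathcal G$, each subset $I\subset\{1,\dots,k\}$ with $r$ elements gives a family of smooth cubics $F_I$ and a section $\delta_I$. If $I\neq I'$, then $j(F_I)$ depends on a point on which $j(F_{I'})$ does not. So the curves $F_I$ are pairwise non-isogenous over the geometric generic point. A proper algebraic subgroup of $\prod_I\Pic^0(F_I)$ therefore has finite projection to some factor. By Lemma \ref{lem:nontors}, the multiples of $(\delta_I)_I$ are Zariski dense.

By Theorem \ref{thm:RMM}, there is a multihomogeneous polynomial $\Phi(x_1,\dots,x_k)$, with coefficients regular on $M$, which is non-zero on $\mathcal G$ and vanishes wherever all $\delta_I$ are torsion. We may assume that it also vanishes on $\mathcal G\setminus B$ and wherever two of the $x_i$ coincide. Shrink $M$ so that $\Phi$ is non-zero on every fiber $\Gamma^k$.

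Let $A=\calP\cap\Gamma$. Then $\Phi$ vanishes on $A^k$. Let $i\geq1$ be the least integer such that it vanishes on $A^i\times\Gamma^{k-i}$. Choose a point of $A^{i-1}\times\Gamma^{k-i+1}$ at which $\Phi\neq0$, and let only the $i$-th coordinate vary. This gives a form of bounded degree that vanishes on $A$ but not on $\Gamma$.
\end{proof}

\subsection{Proof of Theorem B}
Assume (i), and suppose that no irreducible cubic contains $\calP$. By Lemma \ref{lem:unif} for the plane, $\calP$ lies on a curve of degree at most some absolute constant $d\geq3$. A line contains at most $2$ points of $\calP$, and a conic at most $5$. By Lemma \ref{lem:unif} and B\'ezout's theorem, any other component contains at most $d\,D(d)$ points. So $n$ is bounded by an absolute constant.

For $n\geq n_0$, the set $\calP$ thus lies on an irreducible cubic $C$. It avoids the singular point, if there is one, because the anticanonical class of a Halphen surface is nef. The anticanonical classes of the blow-ups of nine points of $\calP$ span $K_X^\perp\otimes\bbQ$, and they restrict to torsion classes on $C$. This proves (ii).

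Conversely, (ii) implies (i) by the characterization of Halphen surfaces in \cite[\S 2.1]{CD}. Finally, an automorphism of $X$ that acts by an element of infinite order of $W_Y$ preserves the other $n-9$ exceptional curves. It descends to an automorphism of $Y$ that has infinite order on $\Pic(Y)$ and fixes the isotropic class $K_Y$. By Gizatullin's theorem (\cite{Gi}, \cite[\S 4.1]{CD}), $Y$ is then a Halphen surface. \qed

\end{document}
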